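\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\bk}{\mathbf k}
\newcommand{\bx}{\mathbf x}
\newcommand{\bb}{\mathbf b}
\newcommand{\bl}{\mathbf l}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pmat}{\operatorname{pm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{The complexity of counting maps with prescribed genus and face degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how far Tutte's census of slicings can be extended to higher genus. Counting the maps of genus $g$ with prescribed face degrees is shown to be \#P-complete, even for even degrees written in unary. For maps with $E$ edges and arbitrary degrees we give an algorithm with running time $e^{O(\sqrt g)}E^{O(1)}$. Under the counting exponential time hypothesis, the exponent $1/2$ of the genus cannot be lowered. The affine coordinates of the Gaussian tau function give a formula that can be evaluated in polynomial time when the number of vertices is bounded.

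We also prove that the joint moments of traces in the Gaussian Unitary Ensemble are \#P-hard.
\end{abstract}

\section{Introduction}
The enumeration of maps on surfaces is a classical problem shared by combinatorics, random matrix theory and the geometry of moduli spaces.

Let $\bk=(k_1,\dots,k_n)$ be positive integers with sum $2E$. Take $n$ oriented polygons with $k_1,\dots,k_n$ sides, and label all the sides. Gluing the sides in pairs produces a closed oriented surface. We denote by $a_g(\bk)$ the number of pairings for which this surface is connected and has genus $g$. The resulting map has $n$ faces, $E$ edges and
\begin{equation}
V=2-2g+E-n
\end{equation}
vertices. For instance, $a_0(4)=2$ and $a_1(4)=1$.

These numbers are generated by a Gaussian integral. Let $X$ be an $N\times N$ Hermitian random matrix with density proportional to $e^{-\tr X^2/2}$. Put $\RR=\mathbb Q[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, write $[\bx]$ for the coefficient of $x_1\cdots x_n$, and set
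\begin{equation}
Z_N=\EE\exp\Big(\sum_{i=1}^n x_i\tr X^{k_i}\Big)\in\RR .
\end{equation}
By Wick's formula \cite{BIZ}, the moment
\begin{equation}
M_N(\bk):=[\bx]Z_N=\EE\prod_{i=1}^n\tr X^{k_i}
\end{equation}
counts all gluings with a weight $N$ per vertex, and the cumulant counts the connected ones:
\begin{equation}\label{wick}
C_N(\bk):=[\bx]\log Z_N=\sum_{g\geq0}a_g(\bk)\,N^{2-2g+E-n}.
\end{equation}

In 1962 Tutte \cite{Tutte} solved the planar case with even degrees:
\begin{equation}\label{tutte}
a_0(2l_1,\dots,2l_n)=\frac{(E-1)!}{(E-n+2)!}\prod_{i=1}^n\frac{(2l_i)!}{l_i!\,(l_i-1)!}.
\end{equation}
Walsh and Lehman \cite{WL} began the search for an extension of \eqref{tutte} to all genera. Explicit answers are now known for one face \cite{HZ}, for one vertex \cite{GS}, and for planar maps with degrees of any parity \cite{BGM}. Generating series can be found genus by genus \cite{ACKM,Eynard}. General algorithms were given in \cite{Pierce,DY}, and in \cite{Louf} for bipartite maps.

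When the degrees are not prescribed, maps can be counted by genus, edges and vertices in polynomial time \cite{CC,GW}. No polynomial-time algorithm has been found for $a_g(\bk)$, and we know of no earlier lower bound. The closest hardness results that we know concern characters of symmetric groups \cite{Hepler,IPP}.

Throughout the paper all inputs are written in unary, and $E\geq2$. The \emph{counting exponential time hypothesis} (\#ETH) \cite{Dell} states that for some $c>0$ the satisfying assignments of a 3-CNF formula in $\nu$ variables cannot be counted in time $O(2^{c\nu})$. It follows from the exponential time hypothesis (ETH), which is the same statement for deciding satisfiability.

\begin{theorem}\label{main}
The function $(g,\bk)\mapsto a_g(\bk)$ has the following properties.
\begin{itemize}
\item[(i)] Hardness: It is \#P-complete under polynomial-time Turing reductions.
\item[(ii)] Algorithms: It can be computed within each of the time bounds
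\begin{equation}\label{bounds}
e^{O(\sqrt g)}E^{O(1)},\qquad 2^{O(n)}E^{O(1)},\qquad E^{O(V)}.
\end{equation}
\item[(iii)] Optimality: Under \#ETH, it cannot be computed in time $e^{O(g^{1/2-\epsilon})}E^{O(1)}$ for any $\epsilon\in(0,1/2)$, nor in time $2^{o(n)}E^{O(1)}$.
\end{itemize}
Parts (i) and (iii) remain true when all the degrees are required to be even.
\end{theorem}

\begin{remark}
By (ii), polynomial time suffices in the range $g=O(\log^2E)$. Under \#ETH it does not suffice in the range $g\leq(\log E)^{2+\epsilon}$. Indeed, inserting a digon into an edge gives $a_g(\bk,2)=2E\,a_g(\bk)$, so any input can be moved into this range by adding $\exp(O(g^{1/(2+\epsilon)}))$ digons.
\end{remark}

The problem stays hard when the connectedness condition is dropped.

\begin{theorem}\label{moments}
The function $(N,\bk)\mapsto M_N(\bk)$ is \#P-hard. It can be computed in time $(E+N)^{O(N)}$. Under ETH, it cannot be computed in time $f(N)E^{o(N/\log N)}$ for any computable function $f$.
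\end{theorem}

In Sect.\,\ref{sec:affine} we express $C_N(\bk)$ through affine coordinates and obtain the last two bounds in \eqref{bounds}. The first bound is proved in Sect.\,\ref{sec:genus}. In Sect.\,\ref{sec:hard} we reduce the tau function modulo a prime and complete the proof of Theorem \ref{main}. Theorem \ref{moments} is proved in Sect.\,\ref{sec:gue}, and Sect.\,\ref{sec:conclusion} lists some questions.

\section{The Gaussian tau function and its affine coordinates}\label{sec:affine}
Write $\langle\,\cdot\,\rangle$ for the mean over independent standard Gaussian variables. Thus $\langle z^{2l}\rangle=(2l-1)!!$, and the odd moments vanish. Let $\mathrm{pr}$ be the orthogonal projection onto the polynomials of degree less than $N$, for the scalar product $\langle f_1f_2\rangle$.

\begin{definition}
The \emph{affine coordinates} of the Gaussian model are
\begin{equation}
A_{a,b}=[z^{N-1-b}]\,\mathrm{pr}(z^{N+a}),\qquad a,b\geq0 .
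\end{equation}
\end{definition}

Their values are known (see \cite{Zhou}). We include the short computation.

\begin{lemma}\label{A}
If $a+b$ is even, then $A_{a,b}=0$. If $a+b+1=2e$, then
\begin{equation}\label{Aab}
A_{a,b}=\frac{(-1)^{\lfloor b/2\rfloor}}{2^e\,e!}\binom{e-1}{\lfloor b/2\rfloor}\prod_{c=-b}^{a}(N+c).
\end{equation}
In particular, $A_{a,b}$ is a polynomial in $N$ divisible by $N$.
\end{lemma}
\begin{proof}
The orthogonal polynomials are $e^{-\partial^2/2}z^m$. Hence $\mathrm{pr}$ consists of applying $e^{\partial^2/2}$, deleting the powers $z^m$ with $m\geq N$, and applying $e^{-\partial^2/2}$. This preserves parity. For $b<N$ and $a+b+1=2e$ it gives
\[
A_{a,b}=\frac{(N+a)!}{(N-1-b)!}\sum_{0\leq i\leq b/2}\frac{(-1)^i}{2^e\,i!\,(e-i)!}.
\]
Now use $\sum_{i\leq m}(-1)^i\binom ei=(-1)^m\binom{e-1}m$. For $b\geq N$ both sides of \eqref{Aab} vanish.
\end{proof}

For $s\geq1$ define
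\begin{equation}
F_s=\frac{1}{\prod_{j=1}^s(y_j-w_j)}\sum_{J\subset\{1,\dots,s\}}(-1)^{s-|J|}\prod_{i=1}^n\sum_{j\in J}\big(y_j^{k_i}-w_j^{k_i}\big).
\end{equation}

\begin{proposition}\label{formula}
Each $F_s$ is a polynomial. With the convention $b_{s+1}=b_1$,
\begin{equation}\label{ag}
a_g(\bk)=[N^V]\sum_{s=1}^{V}\frac{(-1)^{s-1}}{s}\sum_{\mathbf a,\bb\in\mathbb Z_{\geq0}^s}\big([y^{\mathbf a}w^{\bb}]F_s\big)\prod_{j=1}^sA_{a_j,b_{j+1}} .
\end{equation}
The number $a_g(\bk)$ can be computed in time $E^{O(V)}$, and also in time $2^{O(n)}E^{O(1)}$.
\end{proposition}
\begin{proof}
Put $t_k=\sum_{i:\,k_i=k}x_i$. The Cauchy identity gives
\[
Z_N=\sum_\lambda\EE[s_\lambda(X)]\,s_\lambda(t),
\]
where $s_\lambda(t)$ is the Schur function with power sums $kt_k$.

Consider the $\infty\times N$ matrix $(\langle z^{u+v}\rangle)_{u\geq0,\,0\leq v<N}$. For $\ell(\lambda)\leq N$, Andr\'eief's identity shows that $\EE[s_\lambda(X)]$ is its minor on the rows $\lambda_i+N-i$, divided by its minor on the rows $N-i$. Multiply the matrix on the right by the inverse of its top block. Row $u$ then becomes the coefficient vector of $\mathrm{pr}(z^u)$. The Giambelli-type formula for Pl\"ucker coordinates (\cite{EH}, \cite[Sect.\,3]{BY}) now gives
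\[
\EE[s_\lambda(X)]=(-1)^{b_1+\dots+b_r}\det(A_{a_i,b_j}),\qquad \lambda=(a_1,\dots,a_r\,|\,b_1,\dots,b_r).
\]
For $\ell(\lambda)>N$ both sides vanish.

Set $T_{b,a}=(-1)^bs_{(a|b)}(t)$. By Giambelli's formula for $s_\lambda(t)$ and the Cauchy--Binet formula, $Z_N=\det(1+AT)$. Therefore
\begin{equation}\label{trace}
C_N(\bk)=\sum_{s\geq1}\frac{(-1)^{s-1}}s\,[\bx]\tr(AT)^s .
\end{equation}
The generating series of the hook Schur functions \cite[I.3]{Mac} reads
\[
\sum_{a,b\geq0}T_{b,a}\,y^aw^b=\frac{\exp\big(\sum_ix_i(y^{k_i}-w^{k_i})\big)-1}{y-w}.
\]
Multiplying $s$ copies of this series and applying $[\bx]$ gives $F_s$, which is therefore a polynomial. By Lemma \ref{A}, the terms of \eqref{trace} with $s>V$ do not contribute to $[N^V]$. This proves \eqref{ag}.

The polynomial $F_s$ has at most $(2E+1)^{2s}$ coefficients, which gives the bound $E^{O(V)}$. For the other bound, note that $T_{b,a}=0$ when $a+b\geq2E$, and that only $s\leq n$ occurs in \eqref{trace}. So it suffices to multiply $2E\times2E$ matrices over $\RR[N]$, and $\dim\RR=2^n$.
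\end{proof}

\begin{example}
For $\bk=(2,2)$ we have $F_1=y^3+y^2w-yw^2-w^3$ and $F_2=2(y_1+w_1)(y_2+w_2)$. The two terms of \eqref{trace} are $(N^4+5N^2)/2$ and $-(N^4+N^2)/2$. Their sum $2N^2$ agrees with \eqref{tutte}.
\end{example}

\section{The genus expansion in terms of moments}\label{sec:genus}
Here we prove the first bound in \eqref{bounds}. We use the string equations of \cite{BIZ} and solve them in terms of two sequences of moments of the potential, in the spirit of \cite{ACKM,Waters}. The point is to control the size of the solution and the cost of applying $[\bx]$ to it.

Put $U(z)=z^2/2-\sum_ix_iz^{k_i}$. The weight $e^{-U}dz/\sqrt{2\pi}$ has Hankel determinants $Z_N\prod_{j<N}j!$, which are units of $\RR$. It therefore has monic orthogonal polynomials $\pi_N$, and
\begin{equation}
z\pi_N=\pi_{N+1}+S(N)\pi_N+R(N)\pi_{N-1},\qquad R(N)=N\frac{Z_{N+1}Z_{N-1}}{Z_N^2}.
\end{equation}
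Consequently
\begin{equation}\label{second}
[\bx]\log(R/N)=C_{N+1}(\bk)-2C_N(\bk)+C_{N-1}(\bk).
\end{equation}

For a polynomial $f$, write $f\pi_N=\sum_mc_m\pi_{N+m}$ and put $\sigma(f)=\sum_mc_mw^m$. For large $N$ the recurrence gives
\begin{equation}
\sigma(f)=\big(f(Q)1\big)\big|_{y=0},\qquad Q=we^{\partial_y}+S(N+y)+R(N+y)w^{-1}e^{-\partial_y}.
\end{equation}
Integrating $(\pi_N^2)'$ and $(\pi_N\pi_{N-1})'$ by parts yields the string equations
\begin{equation}\label{string}
[w^0]\sigma(U')=0,\qquad [w^{-1}]\sigma(U')=N.
\end{equation}
Equivalently,
\[
S=\sum_ix_ik_i[w^0]\sigma(z^{k_i-1}),\qquad R=N+\sum_ix_ik_i[w^{-1}]\sigma(z^{k_i-1}).
\]
The $x_i$ are nilpotent, so iteration shows that $R$ and $S$ agree with polynomials in $N$ for large $N$. From now on $R,S\in\RR[N]$ denote these polynomials.

Assign the degrees $\deg N=2$, $\deg w=1$, $\deg x_i=2-k_i$. The same iteration shows that
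\begin{equation}
R=\sum_{d\geq0}R_d,\quad S=\sum_{d\geq0}S_d,\qquad \deg R_d=2-2d,\quad \deg S_d=1-2d,
\end{equation}
with $R_d,S_d$ homogeneous. We call $d$ the \emph{order}. Orders add in products, and $\partial_N$ raises the order by one. Equations \eqref{string} hold in each order separately.

Let $\zeta=w+S_0+R_0/w$, and define the moments
\begin{equation}
\alpha_j=[w^0]U^{(j)}(\zeta),\qquad \beta_j=[w^{-1}]U^{(j)}(\zeta),\qquad j\geq1.
\end{equation}
Put $D=\alpha_2^2-\beta_2^2/R_0$. Both $R_0$ and $D$ are units of $\RR[N^{\pm1}]$.

\begin{definition}
The \emph{size} of a formal monomial $R_0^{\,c}D^{-e}\prod_j\alpha_j^{u_j}\beta_j^{v_j}$, with $c\in\mathbb Z$ and $e,u_j,v_j\geq0$, is $|c|+e+\sum_jj(u_j+v_j)$. An \emph{expression of size at most $s$} is a rational linear combination of monomials of size at most $s$.
\end{definition}

By the classical bound on the number of integer partitions, there are $e^{O(\sqrt s)}$ monomials of size at most $s$.

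\begin{lemma}\label{rules}
(a) If $j\geq1$ and $|m|\leq j$, then $[w^m]U^{(j)}(\zeta)$ is an expression of size at most $2j$.

(b) There is an absolute constant $c_0$ such that $R_0'$ and $S_0'$ are expressions of size at most $c_0$, and $\partial_N$ raises the size of any expression by at most $c_0$.
\end{lemma}
\begin{proof}
The invariance of $\zeta$ under $w\mapsto R_0/w$ gives $[w^{-m}]f(\zeta)=R_0^m[w^m]f(\zeta)$. Applying $w\partial_w$ to $U^{(j-1)}(\zeta)$ gives
\[
R_0[w^{m+1}]U^{(j)}(\zeta)=[w^{m-1}]U^{(j)}(\zeta)-m[w^m]U^{(j-1)}(\zeta).
\]
By induction, the coefficient in (a) is a combination of $R_0^c\alpha_i$ and $R_0^c\beta_i$ with $1\leq i\leq j$ and $|c|\leq|m|$.

For (b), the chain rule gives
\[
\alpha_j'=\alpha_{j+1}S_0'+\beta_{j+1}R_0'/R_0,\qquad \beta_j'=\beta_{j+1}S_0'+\alpha_{j+1}R_0'.
\]
In order zero, \eqref{string} says $\alpha_1=0$ and $\beta_1=N$. Differentiating these equations, we find $R_0'=\alpha_2/D$ and $S_0'=-\beta_2/(R_0D)$. The claim follows by the Leibniz rule.
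\end{proof}

\begin{lemma}\label{size}
For $d\geq1$, both $R_d$ and $S_d$ are expressions of size at most $\gamma(2d-1)$, where $\gamma=2c_0+12$. These expressions can be found with $e^{O(\sqrt d)}$ arithmetic operations.
\end{lemma}
\begin{proof}
Since $\zeta$ does not depend on $y$, Taylor's formula gives
\begin{equation}\label{taylor}
\sigma(U')=\sum_{j\geq0}\frac{U^{(j+1)}(\zeta)}{j!}\,\big((Q-\zeta)^j1\big)\big|_{y=0}.
\end{equation}
The operator $Q-\zeta$ is a linear combination of terms of two kinds:
\begin{align*}
&w\,\partial_y^b,\quad R_0w^{-1}\partial_y^b &&(b\geq1),\\
&S_\delta^{(a)}y^a,\quad R_\delta^{(a)}w^{-1}y^a\partial_y^b &&(a+\delta\geq1,\ b\geq0).
\end{align*}
Consider a product of $j$ such terms that contributes to \eqref{taylor} in order $d$. Let $a$ be its total power of $y$, and let $t$ be the number of its factors with $\delta\geq1$. The indices $\delta$ add up to $d-a$.

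The total power of $\partial_y$ must also be $a$, so at most $a$ factors are of the first kind. At most $a$ factors are of the second kind with $\delta=0$. Hence $j\leq\nu:=2a+t\leq2d$. The powers of $w$ and of the undifferentiated $R_0$ in the product are at most $j$ in absolute value.

The products with $\nu=1$ contribute $U''(\zeta)(S_d+R_d/w)$. All the others have $\nu\geq2$ and involve only indices $\delta<d$. Thus \eqref{string} in order $d$ is a linear system for $(S_d,R_d)$ with matrix
\begin{equation}\label{jac}
\begin{pmatrix}\alpha_2&\beta_2/R_0\\ \beta_2&\alpha_2\end{pmatrix}.
\end{equation}
Its determinant is $D$, and the entries of its inverse have size at most $4$. By induction and Lemma \ref{rules}, a product with $\nu\geq2$ contributes to the solution an expression of size at most
\[
\gamma\big(2(d-a)-t\big)+c_0a+j+2(j+1)+4\ \leq\ \gamma(2d-\nu)+(c_0+3)\nu+6.
\]
Since $\nu\leq2(\nu-1)$, this is at most $\gamma(2d-1)$.

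To carry out step $d$, compute $(Q-\zeta)^j1$ successively for $j\leq2d$, omitting $R_d,S_d$ and discarding all orders above $d$. The powers of $y$ and $w$ that occur are $O(d)$ in absolute value, and all coefficients are expressions of size $O(d)$. So the step takes polynomially many sums, products and derivatives of expressions with $e^{O(\sqrt d)}$ terms.
\end{proof}

\begin{lemma}\label{extract}
Let $g\leq E$. Let $G$ be the product of a monomial of size $O(g)$ and a power $R_0^{\,c}$ with $0\leq c\leq n$. Then $[\bx]G$ can be computed with $e^{O(\sqrt g)}E^{O(1)}$ arithmetic operations.
\end{lemma}
\begin{proof}
Replace $S_0,R_0$ by independent variables $\eta,\rho$ in the definitions of $\alpha_j$, $\beta_j$, $D$ and $G$. Put $\varphi=\eta-\alpha_1$ and $\chi=\rho-\beta_1$. Then
\begin{equation}\label{forms}
\varphi,\quad\chi,\quad\alpha_2-1,\quad\beta_2,\qquad\text{and}\qquad\alpha_j,\ \beta_j\quad(j\geq3)
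\end{equation}
are linear forms in $x_1,\dots,x_n$, whose coefficients are polynomials in $\eta,\rho$.

The pair $(S_0,R_0)$ solves $\eta=\varphi$, $\rho=N+\chi$. The Jacobian matrix of $(\alpha_1,\beta_1)$ with respect to $(\eta,\rho)$ is \eqref{jac}. The Lagrange--Good formula \cite{Good} therefore reads
\[
G(S_0,R_0)=\sum_{u+v\leq n}\frac{\partial_\eta^u\,\partial_\rho^v}{u!\,v!}\big(G\,D\,\varphi^u\chi^v\big)\Big|_{\eta=0,\ \rho=N}.
\]
Expand $GD\varphi^u\chi^v$ in the first four forms of \eqref{forms}, up to degree $n$. We are left with $E^{O(1)}$ products $\prod_rL_r^{e_r}$ of forms $L_r$ from \eqref{forms}. For each of them,
\[
[\bx]\prod_rL_r^{e_r}=\Big(\prod_re_r!\Big)\,[\xi^{\mathbf e}]\prod_{i=1}^n\Big(\sum_r\xi_r\,[x_i]L_r\Big).
\]
Multiply the $n$ factors on the right one at a time, keeping only the divisors of $\xi^{\mathbf e}$. The forms with $j\geq3$ have total size $O(g)$, so there are at most $(n+1)^4e^{O(\sqrt g)}$ such divisors. Their coefficients are polynomials in $\eta,\rho$ of degree $O(E)$.
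\end{proof}

\begin{proposition}\label{genus}
The number $a_g(\bk)$ can be computed in time $e^{O(\sqrt g)}E^{O(1)}$.
\end{proposition}
\begin{proof}
If $V\leq0$ the answer is zero, and if $V=1$ we use Prop.\,\ref{formula}. Let $V\geq2$.

The part of \eqref{second} of order $d$ is a multiple of $N^{E-n-d}$. The part of $\log(R/N)$ of order zero is
\[
\log(R_0/N)=\sum_{s=1}^n\frac{(-1)^{s-1}}s\,(R_0/N-1)^s.
\]
The parts of order $1,\dots,2g$ come from $\log(1+\sum_{d\geq1}R_d/R_0)$. By Lemma \ref{size} they are expressions of size $O(g)$. Lemma \ref{extract} thus gives the coefficients of $N^{E-n},\dots,N^{V-2}$ in \eqref{second}. The second difference of $N^v$ has leading term $v(v-1)N^{v-2}$, so these coefficients determine $a_0(\bk),\dots,a_g(\bk)$ by a triangular system.

It remains to bound the lengths of the numbers. We divide only by products of integers of magnitude $O(E)$. So the whole computation can be run modulo any prime larger than $cE$, for a suitable constant $c\geq2$. Since $0\leq a_g(\bk)\leq(2E)^E$, the first $E$ such primes determine the answer.
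\end{proof}

Propositions \ref{formula} and \ref{genus} prove part (ii) of Theorem \ref{main}.

\section{Reduction modulo a prime and application to the permanent}\label{sec:hard}
Let $\bb=(b_1,\dots,b_m)$ be positive integers with sum $qB$, where $q,B$ are positive integers. Denote by $P(\bb;q)$ the number of ordered partitions $(I_1,\dots,I_q)$ of $\{1,\dots,m\}$ such that $\sum_{i\in I_a}b_i=B$ for every $a$. We first recover this number from the totals
\begin{equation}
C_1(\bk)=\sum_{g}a_g(\bk).
\end{equation}
The mechanism is that $\langle z^u\rangle\equiv0\pmod p$ for every odd prime $p$ and all $u\geq p$.

\begin{lemma}\label{congruence}
Let $p=2h+1>n$ be a prime, and put $\mu=(p-2)!!$. Let $\bl=(l_1,\dots,l_n)$ be positive integers with sum $qh$. Let $\bk^{(j)}$ consist of $2l_1,\dots,2l_n$ followed by $j$ copies of $p-1$. Then
\begin{equation}\label{cong}
\mu^qP(\bl;q)\equiv-\sum_{j=1}^n\frac{\omega_j\,C_1(\bk^{(j)})}{(j-1)!\,\mu^j}\pmod p,
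\end{equation}
where $\omega_j=\sum_{s=j}^n\binom{q+s-1}{s}\binom sj$.
\end{lemma}
\begin{proof}
Write $l_I=\sum_{i\in I}l_i$ and $x_I=\prod_{i\in I}x_i$. The tau function $Z_1$ for the degrees $2l_1,\dots,2l_n$ is
\[
\tau=\sum_{I\subset\{1,\dots,n\}}(2l_I-1)!!\;x_I .
\]
The coefficient of $x_I$ vanishes modulo $p$ when $l_I>h$. Since $\sum_il_i=qh$, a term of $[\bx]\tau^q$ survives only if all its $q$ blocks have $l_I=h$. Hence
\begin{equation}\label{positive}
[\bx]\tau^q\equiv\mu^qP(\bl;q).
\end{equation}

Now adjoin square-zero variables $y_1,\dots,y_j$ for the faces of degree $p-1$. Any monomial containing some $y_i$ and one further variable has a coefficient divisible by $p$. So the enlarged tau function is congruent to $\tau+\mu(y_1+\dots+y_j)$. Cumulants are polynomials with integer coefficients in the moments, and therefore
\begin{align}
C_1(\bk^{(j)})&\equiv[\bx][y_1\cdots y_j]\log\big(\tau+\mu(y_1+\dots+y_j)\big)\nonumber\\
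&=(-1)^{j-1}(j-1)!\,\mu^j\,[\bx]\tau^{-j}.\label{negative}
\end{align}

Finally, $(1-\tau^{-1})^{n+1}=0$, so that
\[
\tau^q=\sum_{s=0}^n\binom{q+s-1}{s}(1-\tau^{-1})^s .
\]
This gives $[\bx]\tau^q=\sum_{j=1}^n(-1)^j\omega_j[\bx]\tau^{-j}$. Substituting \eqref{positive} and \eqref{negative} proves \eqref{cong}.
\end{proof}

\begin{example}
Take $p=5$, $\bl=(1,1)$ and $q=1$. Then $\mu=3$, $\omega_1=3$, $\omega_2=1$, $C_1(2,2,4)=72$ and $C_1(2,2,4,4)=7680$. Both sides of \eqref{cong} equal $3$ modulo $5$.
\end{example}

\begin{proposition}\label{oracle}
The number $P(\bb;q)$ can be computed in polynomial time from polynomially many values $a_g(\bk)$. All the sequences $\bk$ used have even entries and satisfy
\begin{equation}
n\leq4m,\qquad E=O\big(m(B+m)\log(B+m)\big).
\end{equation}
\end{proposition}
\begin{proof}
We may assume $q\leq m$. Let $p=2h+1$ be a prime larger than $4B+1$ and $2m$. Form $\bl$ by appending to $\bb$ the number $h-B$, repeated $q$ times. The sum of $\bl$ is $qh$. Since $2(h-B)>h$, each of the $q$ blocks must contain exactly one new entry. Thus $P(\bl;q)=q!\,P(\bb;q)$, and Lemma \ref{congruence} gives $P(\bb;q)$ modulo $p$. The sequences $\bk^{(j)}$ have at most $4m$ entries, each smaller than $p$.

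Do this for the first $m$ admissible primes. They are $O((B+m)\log(B+m))$ by Chebyshev's estimate. Their product exceeds $q^m\geq P(\bb;q)$, so the Chinese remainder theorem finishes the computation.
\end{proof}

Next we encode the number $\pmat(H)$ of perfect matchings of a bipartite graph $H$. We assume that the two sides $W,W'$ have equal size and that no vertex is isolated, since otherwise $\pmat(H)=0$.

\begin{definition}
A labelling $\ell:W\cup W'\to\{0,\dots,\Lambda-1\}$ is \emph{separating} if, for every edge $(u,u')\in W\times W'$, the only pair $(v,v')\in W\times W'$ with $\ell(v)+\ell(v')=\ell(u)+\ell(u')$ is $(u,u')$.
\end{definition}

The following gadget is a variant of one used by Garey and Johnson \cite{GJ}.

\begin{lemma}\label{triples}
Let $H$ have $q$ edges and a separating labelling with values below $\Lambda$. In polynomial time one can construct $3q$ positive integers $\bb$, with $B=O(\Lambda)$, such that
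\begin{equation}
P(\bb;q)=q!\,\pmat(H)\prod_{v}(\deg v-1)! .
\end{equation}
\end{lemma}
\begin{proof}
Create the following items:
\begin{itemize}
\item for $u\in W$, one marked item $2\ell(u)+1$ and $\deg u-1$ items $2\ell(u)$;
\item for $u'\in W'$, one marked item $2\ell(u')$ and $\deg u'-1$ items $2\ell(u')+1$;
\item for each edge $(u,u')$, one item $-2\ell(u)-2\ell(u')-1$.
\end{itemize}
Their sum is zero. Each has absolute value less than $\Theta/3$, where $\Theta=12\Lambda$. Add $10\Theta$, $11\Theta$ and $13\Theta$ to the items of the three kinds respectively. Then $B=34\Theta$.

Two items have sum less than $B$, and four have sum greater than $B$. The only way to write $34$ as a sum of three numbers from $\{10,11,13\}$ is $10+11+13$. So every block has one item of each kind. By parity, its two vertex items are both marked or both unmarked. By the separating property, they belong to the ends of its edge.

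The edges that receive marked items therefore form a perfect matching. Conversely, given a perfect matching, the unmarked items can be distributed in $\prod_v(\deg v-1)!$ ways, and the blocks can be ordered in $q!$ ways.
\end{proof}

To reach the exponent $1/2$ we need labels of almost linear size. We obtain them by combining the routing of permutations in Clos--Bene\v s networks \cite{Benes} with Behrend's use of squared norms \cite{Behrend}.

\begin{lemma}\label{labels}
Fix $d\geq1$. From a bipartite graph $H_0$ with $e$ edges one can construct, in polynomial time, a bipartite graph $H$ with $O_d(e)$ edges and $\pmat(H)=\pmat(H_0)$, together with a separating labelling with $\Lambda=O_d(e^{1+6/d})$.
\end{lemma}
\begin{proof}
Replace each vertex of degree $\delta$ by a path $v_1u_1v_2\cdots u_{\delta-1}v_\delta$, and attach its $i$-th edge to $v_i$. This preserves bipartiteness and the number of perfect matchings. So we may assume that all degrees are at most $3$. By K\"onig's theorem the edges then split into three matchings.

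Give the vertices on each side distinct \emph{positions} in $\{0,\dots,s-1\}^d$, where $s=O(e^{1/d})$. Each of the three matchings extends to a permutation of this cube.

Every permutation of the cube factors as $\rho_{2d-1}\cdots\rho_1$, where the permutations $\rho_t$ change only the coordinates $d,d-1,\dots,1,\dots,d$, in this order. To see this for $d\geq2$, join the first $d-1$ coordinates of each point to those of its image. The result is an $s$-regular bipartite multigraph, which has a proper edge colouring with $s$ colours. First change the last coordinate of each point to the colour of its edge. Then permute the first $d-1$ coordinates within each colour, using induction on $d$. Finally correct the last coordinate.

Replace each edge by a path of odd length $2d-1$. This again preserves bipartiteness and the number of perfect matchings, and gives the graph $H$. If the path starts at position $x$, place its $t$-th inner vertex at $\rho_t\cdots\rho_1(x)$. The $t$-th inner vertices coming from one matching form a \emph{layer}, and so does each original side. A vertex $v$ is determined by its layer and its position $x(v)$.

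The \emph{tag} $\theta(v)$ records the layer of $v$ and the values at $v$ of the coordinates changed by the adjacent steps $\rho_t$. There are at most two such coordinates, so tags can be numbered by integers of size $O_d(s^2)$. To the vertices on the two sides of $H$ assign, respectively, the vectors
\[
\big(\theta(v),\,0,\,x(v),\,|x(v)|^2\big),\qquad \big(0,\,\theta(v),\,x(v),\,|x(v)|^2\big).
\]
Encode these vectors as integers in a mixed radix large enough that sums of two have no carries. The resulting labels are $O_d(s^{d+6})$.

Suppose that a pair $(v,v')$ has the same label sum as an edge $(u,u')$. Then $\theta(v)=\theta(u)$, $\theta(v')=\theta(u')$ and $x(v)+x(v')=x(u)+x(u')$. By the parallelogram law,
\[
|x(v)-x(v')|=|x(u)-x(u')|.
\]
The positions of $u$ and $u'$ agree outside one coordinate $i$, which is recorded in both tags. Hence $x_i(v)=x_i(u)$ and $x_i(v')=x_i(u')$. The equality of distances now forces $x(v)$ and $x(v')$ to agree outside coordinate $i$. It follows that $x(v)=x(u)$ and $x(v')=x(u')$, so $(v,v')=(u,u')$.
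\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (i) and (iii)]
A pairing of the sides is a witness that can be checked in polynomial time, so $a_g(\bk)$ belongs to \#P.

We use two facts about the permanent of a $0$--$1$ matrix. Counting the perfect matchings of a bipartite graph is \#P-complete \cite{Valiant}. Under \#ETH it cannot be done in time $2^{o(e)}$, where $e$ is the number of edges \cite{Curticapean}.

Fix $d$. Lemma \ref{labels}, Lemma \ref{triples} and Prop.\,\ref{oracle} reduce this problem in polynomial time to computing numbers $a_g(\bk)$ with even degrees and
\[
n=O_d(e),\qquad g\leq E=O_d\big(e^{2+6/d}\log e\big).
\]
This proves (i) and excludes the time bound $2^{o(n)}E^{O(1)}$. Given $\epsilon$, choose $d$ with $(2+6/d)(1/2-\epsilon)<1$. Then $g^{1/2-\epsilon}=o(e)$, which excludes the other bound in (iii).
\end{proof}

\section{Moments of the Gaussian Unitary Ensemble}\label{sec:gue}
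At $N=1$ the moments are just double factorials, so the reduction above does not apply to them. We let the size of the matrix play the role of the number of blocks instead.

With $\Delta=\prod_{a<b}(z_a-z_b)$, the joint law of the eigenvalues gives
\begin{equation}\label{eigen}
M_N(\bk)\prod_{j=1}^Nj!=\Big\langle\Delta^2\prod_{i=1}^n\big(z_1^{k_i}+\dots+z_N^{k_i}\big)\Big\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{moments}]
Expanding the polynomial in \eqref{eigen} takes time $(E+N)^{O(N)}$.

For the lower bounds, let $\bb=(b_1,\dots,b_m)$ have sum $NB$, and let $p>2N(B+1)$ be a prime. Let $\bk$ consist of $Nb_1,\dots,Nb_m$ and of $N$ copies of $K=p-N(B+1)$. The polynomial in \eqref{eigen} is then homogeneous of degree $N(p-1)$. Every monomial other than $\prod_az_a^{p-1}$ has an exponent at least $p$, so its mean vanishes modulo $p$.

Consider a term contributing to $\prod_az_a^{p-1}$. Since $2K>p$, each variable receives exactly one copy of $K$. If $z_a$ also receives the entries $Nb_i$ with $i\in I_a$, its exponent in the product of power sums is
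\[
p-N+N\Big(\sum_{i\in I_a}b_i-B\Big).
\]
Its exponent in $\Delta^2$ lies between $0$ and $2N-2$. This forces $\sum_{i\in I_a}b_i=B$. The coefficient of $\prod_az_a^{N-1}$ in $\Delta^2$ is $(-1)^{N(N-1)/2}N!$. Hence, with $\mu=(p-2)!!$,
\begin{equation}
M_N(\bk)\prod_{j=1}^Nj!\equiv(-1)^{N(N-1)/2}(N!)^2\mu^NP(\bb;N)\pmod p .
\end{equation}

The first $m$ admissible primes determine $P(\bb;N)\leq N^m$. We have obtained a polynomial-time reduction from $P(\bb;N)$ to $M_N$ that preserves $N$. By Lemmas \ref{triples} and \ref{labels}, it proves \#P-hardness.

Finally, under ETH, unary bin packing with $N$ bins and input length $L$ cannot be solved in time $f(N)L^{o(N/\log N)}$ \cite{JKMS}. After adding items of size one to fill the bins exactly, a packing exists if and only if $P(\bb;N)\neq0$. This gives the last assertion.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Theorem \ref{main} shows that \eqref{tutte} has no extension to all genera that can be evaluated in polynomial time, unless $\mathrm{FP}=\#\mathrm P$. The hardness proof uses only the total $C_1(\bk)$ over all genera. It therefore also covers maps on surfaces that need not be orientable, for which the total number of connected gluings is $2^EC_1(\bk)$.

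Two questions are left open. Our lower bound fixes the exponent of $g$, but it does not exclude the time $e^{o(\sqrt g)}E^{O(1)}$. Also, the cost of evaluating \eqref{ag} is a power of $E$ that grows with $V$. We do not know whether $a_g(\bk)$ can be computed in time $f(V)E^{O(1)}$.

\end{document}
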